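\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\eps{\varepsilon}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\rp{\mathrm{p}}
\def\re{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The sharp threshold for a 2D quadratic NLS]
{The sharp regularity threshold for a 2D quadratic non-linear
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the equation
$$iu_t-\Delta u=u^2$$
in the critical space $H^{-1}(\R^2)$, with Lipschitz dependence, for data
whose part at frequencies above $N$ has norm at most $\eps(\log N)^{-1/2}$.
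Up to the value of $\eps$, no weaker condition on the sizes of the dyadic
pieces of the data suffices. In particular, the equation is locally
well-posed in $H^{-1}$ with $\alpha$ extra logarithmic derivatives if and only
if $\alpha\ge1/2$. Earlier work gave well-posedness in $H^s$ for $s>-1$ and
ill-posedness for $s\le-1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the roughest data for which one can solve
\begin{equation}\label{E}
\begin{cases}
iu_t-\Delta u=u^2,& t\in\R,\ x\in\R^n,\\
u(0,x)=f(x).
\end{cases}
\end{equation}
If $u$ has datum $f$, then $\mu^2u(\mu^2t,\mu x)$ is a solution with datum
$f^\mu(x)=\mu^2f(\mu x)$. The critical Sobolev exponent is therefore
$s_c=\frac n2-2$. Strichartz estimates reach it when $n\ge4$ \cite{CW}. In
lower dimensions $s_c$ is negative and other methods are needed.
\begin{itemize}
\item For $n=3$, well-posedness in $H^s$ for $s>-\frac12$ is due to Tao
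\cite{Tao}. See \cite{BBC} for a recent approach to this case through
trilinear restriction theory.
\item For $n=1$, Bejenaru and Tao \cite{BT} proved well-posedness for
$s\ge-1$ and ill-posedness for $s<-1$.
\item For $n=2$, well-posedness was proved for $s>-\frac34$ in \cite{CDKS},
and for $s>-1=s_c$ by Bejenaru and De Silva \cite{BD}; see also \cite{K1}.
Iwabuchi and Ogawa \cite{IO} proved norm inflation for $s\le-1$; see also
\cite{K2}.
\end{itemize}

From now on $n=2$. The transition to ill-posedness takes place somewhere
between $\bigcup_{s>-1}H^s$ and $H^{-1}$, and our purpose is to locate it.

For $f\in H^3$ there is a unique maximal solution in $C^0_tH^3\cap C^1_tH^1$.
We call it the classical solution and write $T^*(f)$ for its forward
lifespan. A \emph{weight} is a non-decreasing function
$w:[1,\infty)\to(0,\infty)$ with $w(2N)\le16w(N)$. With $\la\xi\ra=1+|\xi|$,
set
$$\|f\|_{H_w}=\big\|w(\la\xi\ra)\la\xi\ra^{-1}\hat f\big\|_{L^2},\qquad
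\kappa(w)=\liminf_{N\to\infty}\frac{w(N)}{\sqrt{\log N}}.$$
The spaces $H_w$ include $H^s$ for $-1\le s\le3$. The quantity that governs
existence up to time $T>0$ is
$$[f]_T=\sup_{K\ge1}\ (1+\log K)^{1/2}
\big\|(KT^{-1/2}+|\xi|)^{-1}\hat f\big\|_{L^2}.$$
It satisfies $[f^\mu]_1=[f]_{\mu^2}$. Let $f_{>N}$ be the part of $f$ with
$\la\xi\ra>N$. Splitting at $\la\xi\ra=(KT^{-1/2})^{1/2}$ gives, for $T\le1$,
\begin{equation}\label{tail}
[f]_T\les T^{1/8}\|f\|_{H^{-1}}
+\sup_{N\ge T^{-1/4}}(1+\log N)^{1/2}\|f_{>N}\|_{H^{-1}}.
\end{equation}

\begin{thm}\label{lwp}
There is $\eps_0>0$ with the following property. Let $T>0$ and
$$\cB_T=\{f\in H^{-1}(\R^2):[f]_T\le\eps_0\}.$$
There is a map $f\mapsto u[f]$, Lipschitz from $\cB_T$ with the $H^{-1}$
distance to $C^0([0,T];H^{-1})$, such that:
\begin{enumerate}
\item[(i)] If $f\in\cB_T\cap H^3$, then $T^*(f)>T$ and $u[f]$ is the classical
solution. No other continuous map has this property.
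\item[(ii)] If $w$ is a weight and $f\in\cB_T\cap H_w$, then
$u[f]\in C^0([0,T];H_w)$. If $\kappa(w)>0$, the map is Lipschitz for these
norms on $H_w$-bounded subsets of $\cB_T$.
\end{enumerate}
\end{thm}

By \eqref{tail}, the theorem applies for some $T$ whenever
$\limsup_N\sqrt{\log N}\,\|f_{>N}\|_{H^{-1}}$ is below an absolute constant.
Every ball of $H^s$, $s>-1$, lies in some $\cB_T$. Since regularity above
$H^3$ propagates by Gronwall's inequality, Theorem \ref{lwp} contains the
main theorem of \cite{BD}.

The next result is a converse. Let $A_j=\{2^j\le\la\xi\ra<2^{j+1}\}$ for
$j\ge0$.

\begin{thm}\label{blow}
There is $C_0$ such that, if $f\in H^{-1}$ and $C_0\le[f]_1\le\infty$, then
some $g$ with $\hat g\in C_0^\infty$ satisfies
$$\|\hat g\|_{L^2(A_j)}\le\|\hat f\|_{L^2(A_j)}\ \text{ for all }j,
\qquad T^*(g)\le1.$$
\end{thm}

Say that \eqref{E} is \emph{well-posed on} $U\subset H_w$ if, for some $T>0$,
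there is a continuous map $U\to C^0([0,T];H_w)$ sending each
$f\in U\cap H^3$ to a classical solution on $[0,T]$ with datum $f$.

\begin{cor}\label{tri}
Let $w$ be a weight.
\begin{enumerate}
\item[(a)] If $\kappa(w)=\infty$, then \eqref{E} is well-posed on every ball
of $H_w$.
\item[(b)] If $0<\kappa(w)<\infty$, then \eqref{E} is well-posed on a
neighborhood of each point of $H_w$. However, some ball contains Schwartz
data of arbitrarily short lifespan.
\item[(c)] If $\kappa(w)=0$, then every ball about the origin contains such
data. Moreover, there are classical solutions with arbitrarily small data
whose $H_w$ norm becomes arbitrarily large in arbitrarily short time.
\end{enumerate}
\end{cor}

For $w(N)=(1+\log N)^\alpha$ these cases are $\alpha>\frac12$,
$\alpha=\frac12$ and $\alpha<\frac12$. Taking $T$ large, we also obtain the
order of the lifespan of small solutions.

\begin{cor}\label{life}
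There are $c,C>0$ such that, for small $\eps$, the infimum of $T^*(f)$ over
$f\in H^3$ with $\|f\|_{L^1}+\|f\|_{L^2}\le\eps$ lies between $e^{c/\eps}$ and
$e^{C/\eps}$. With $\dot H^{-1}$ in place of $L^1$, it lies between
$e^{c/\eps^2}$ and $e^{C/\eps^2}$.
\end{cor}

Liu \cite{Liu} recently proved the lower bound $e^{c/\eps}$ under the stronger
assumption $\|f\|_{H^2}+\||x|^2f\|_{L^2}\le\eps$. That result also covers
$\bar u^2$ and gives pointwise decay, neither of which we address. We also do
not determine the optimal constants $\eps_0$ and $C_0$.

The exponent $\frac12$ has a simple origin. Two waves of frequency $N$ and
$H^{-1}$ norm $\eps$ can create a Fourier transform of height $\eps^2$ on
$|\xi|\ll N$, and this has $H^{-1}$ norm $\eps^2\sqrt{\log N}$. The main task
is to show that nothing worse happens. The obstacle is the resonant
interaction of three waves of comparable frequency, for which summing dyadic
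$X^{s,b}$ estimates costs a full factor $\log N$. We group the modulations
into $O(\log\log N)$ long blocks. Within one block the flow is essentially a
transport, and the Loomis--Whitney argument applies in physical space with no
loss.

From \cite{BT,BD} we take the $L^2$ norm away from the paraboloid and the
idea of penalizing negative time frequencies. Loomis--Whitney inequalities
were used for resonant Schr\"odinger interactions in \cite{BHHT}. Passing
between a scale and its square is familiar from multilinear restriction and
Brascamp--Lieb theory \cite{BCT,BBBCF}.

Theorem \ref{blow} is proved by continuing the power series of \cite{BT,IO}
to imaginary time. There \eqref{E} becomes $v_s=\Delta v+v^2$, whose positive
solutions blow up in two dimensions \cite{Ha}. We use positivity on the
Fourier side, as in \cite{MS}. The link between the two equations through
complex time has been studied before; see \cite{St,Ja} and their references.

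Section 2 describes the function spaces and states three estimates, which are
proved in Sections 3 to 5. Section 6 sums them and proves Theorem \ref{lwp}.
Section 7 proves Theorem \ref{blow} and the corollaries.

\section{Description of the function spaces}

We write $A\les B$ if $A\le CB$ with an absolute constant, and $A\approx B$ if
$A\les B\les A$. In particular, constants do not depend on the weight. The
$L^q$ norm in all variables is $\|\cdot\|_q$. Fourier transforms are
normalized so that products become convolutions; $\hat u$ is the transform in
$x$, and $\tilde u(\tau,\xi)$ the transform in $(t,x)$. The \emph{spectrum} of
$u$ is the support of $\tilde u$. We identify multipliers with their symbols
and put
$$\sigma=\tau-|\xi|^2,\qquad\varrho=(\tau^2+|\xi|^4)^{1/4},\qquad
\tau_-=\max(0,-\tau).$$
Both $\varrho$ and $\tau_-$ are subadditive. If
$(\tau_3,\xi_3)=(\tau_1,\xi_1)+(\tau_2,\xi_2)$, then
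\begin{equation}\label{res}
2\xi_1\cdot\xi_2=\sigma_1+\sigma_2-\sigma_3.
\end{equation}
The free flow is $S(t)=e^{it|\xi|^2}$. We use the Strichartz estimate
$\|S(t)f\|_{L^4_{t,x}}\les\|f\|_2$, its dual, and the dispersive estimate
$\|S(t)f\|_{L^4_x}\les|t|^{-1/2}\|f\|_{4/3}$.

Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$. For real $\lambda,a,b>0$ let
$$Q_{\le\lambda}=\begin{cases}\chi(\sigma/\lambda),&\lambda\ge1,\\
0,&\lambda<1,\end{cases}\qquad Q_{a,b}=Q_{\le b}-Q_{\le a}.$$
Dyadic numbers are $1,2,4,\dots$. For dyadic $\lambda$, let $u^{(\lambda)}$ be
the part of $u$ with $\lambda\le\la\sigma\ra<2\lambda$. Let
$\Pi_1=\chi(\varrho)$, and $\Pi_N=\chi(\varrho/N)-\chi(2\varrho/N)$ for dyadic
$N\ge2$. Write $u_N=\Pi_Nu$ and $u_{\le N}=\sum_{L\le N}u_L$.

We say that $u\in L^2$ \emph{has frequency} $N$ if its spectrum lies in the
support of $\Pi_N$. We split such a function into a part near the paraboloid
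and an elliptic part,
$$u^\rp=Q_{\le N^2/100}u,\qquad u^\re=u-u^\rp.$$
Since $\varrho^2\le2|\xi|^2+|\sigma|$, on the support of $\Pi_N$ with $N\ge2$
we have
\begin{equation}\label{near}
|\sigma|\le N^2/50\quad\Longrightarrow\quad N/3\le|\xi|\le2N,\quad
\tau\ge N^2/11.
\end{equation}

Let $R=-(1-\chi(\sigma))/\sigma$, and for $F\in L^2$ define
$$\cD F(t)=RF(t)-\chi(t)S(t)(RF)(0)-i\chi(t)\int_0^tS(t-s)Q_{\le1}F(s)\,ds.$$
Then $\cD F(0)=0$, and $(i\partial_t-\Delta)\cD F=F$ for $|t|<1$. The
nonlinear term is the symmetric bilinear operator
\begin{equation}\label{Bdef}
B(u,v)=\sum_N\cD(u_{\le N}v_N+u_Nv_{<N}).
\end{equation}
We shall construct Banach spaces $W_w$ and $W_*$ with the properties below.
We write $W$ for $W_w$ when $w=1$.

\smallskip
$\bullet$ \emph{Linear estimate:}
\begin{equation}\label{lin}
\|u\|_{W_w}+\|u\|_{L^\infty_tH_w}\les\|S(-t)u(t)\|_{H^6_tH_w}.
\end{equation}

$\bullet$ \emph{Bilinear estimates:}
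\begin{align}
\|B(u,v)\|_{W_w}+\|B(u,v)\|_{L^\infty_tH_w}
&\les\|u\|_{W_*}\|v\|_{W_w}+\|u\|_{W_w}\|v\|_{W_*},\label{be1}\\
\|B(u,v)\|_{W}+\|B(u,v)\|_{L^\infty_tH^{-1}}
&\les\|u\|_{W_*}\|v\|_W.\label{be2}
\end{align}

The new ingredient is a maximal function norm along rays. Fix a real
$\phi\in C_0^\infty((-1,1)^2)$ whose integer translates sum to $1$. For $r>0$
and $p\in r\Z^2$, let $P_p=P_p^r=\phi((\xi-p)/r)$. Let $I$ run over the
intervals $[nr^{-2},(n+1)r^{-2})$, $n\in\Z$. Define
\begin{gather*}
u^*_{p,I}(y)=\operatorname*{ess\,sup}_{t\in I}|P_pu(t,y-2pt)|,\\
\|u\|_{r,I}^2=\sum_p\|u^*_{p,I}\|_2^2,\qquad
\|u\|_{M_r}^2=\sum_I\|u\|_{r,I}^2.
\end{gather*}
Space-time translations are uniformly bounded on $M_r$, because a translate
of $I$ meets at most two of the intervals. Also
\begin{equation}\label{Mbasic}
\|u\|_{L^\infty_tL^2_x}\les\|u\|_{M_r},\qquad
\sum_{p\in r\Z^2}\|P^r_pu\|_{M_\rho}^2\les\|u\|_{M_\rho}^2\quad(\rho\le r).
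\end{equation}
The second bound holds because the $P_p^r$ have uniformly integrable kernels
in $x$, and each $\rho$-square meets $O(1)$ of the $r$-squares.

\begin{lem}\label{const}
Let $\lambda\gtrsim r^2$, and let $u$, in $L^2$ or $L^\infty_tL^2_x$, have
spectrum in $|\sigma|\les\lambda$. Then
\begin{gather}
u^*_{p,I}(y)^2\les\int\lambda\la\lambda\dist(s,I)\ra^{-2}
|P_pu(s,y-2ps)|^2\,ds,\label{c1}\\
\|u\|_{M_r}+\|u\|_4\les\lambda^{1/2}\|u\|_2,\label{c2}\\
\sup_I\|u\|_{r,I}\les\|u\|_{L^\infty_tL^2_x}\quad\text{if }\lambda=r^2.
\label{c3}
\end{gather}
\end{lem}

\begin{proof}
The bounded function $t\mapsto e^{it|p|^2}P_pu(t,y-2pt)$ has frequencies
$\sigma+|\xi-p|^2=O(\lambda)$. It is therefore reproduced by convolution with
a Schwartz function at scale $1/\lambda$, and Cauchy--Schwarz gives
\eqref{c1}. Integrating in $y$ and summing gives \eqref{c3} and the $M_r$
bound in \eqref{c2}. For the $L^4$ bound, write
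$u=\int_{|\sigma|\les\lambda}e^{it\sigma}S(t)f_\sigma\,d\sigma$ and use the
Strichartz estimate.
\end{proof}

Now define
\begin{align*}
\|u\|_X&=\|u\|_{L^\infty_tL^2_x}+\sup_{\lambda\ge1}\|Q_{\le\lambda}u\|_4
+\sup_{\lambda\text{ dyadic}}\lambda^{1/2}\|u^{(\lambda)}\|_2,\\
\|u\|_{Z_N}&=\|u\|_X+\sup\big\{\|Q_{r^2,b}u\|_{M_r}:\ r>0,\ r^2\le b\le Nr\big\},\\
c_N(u)&=N^{-1}\|u_N\|_{Z_N}+\|\tau_-u_N\|_2.
\end{align*}
The norm of $Z_N$ increases with $N$. The operators $\Pi_K$ have uniformly
integrable kernels, so they are uniformly bounded on $Z_N$. We have
\begin{gather}
\|u\|_2+\|u\|_4+\sup_{\lambda>0}\lambda^{1/2}\|(1-Q_{\le\lambda})u\|_2
\les\|u\|_X,\label{X}\\
\|u\|_{Z_N}\les\sum_\lambda\lambda^{1/2}\|u^{(\lambda)}\|_2.\label{Xsb}
\end{gather}
The first is immediate. The second follows from \eqref{Mbasic} and
\eqref{c2}, since $Q_{r^2,b}u^{(\lambda)}=0$ unless $2\lambda\ge r^2$.

Let $\Lambda_N=\log_2(2N)$. For a sequence $a=(a_N)$ indexed by dyadic
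numbers, set
$$\|a\|_w^2=\sum_Nw(N)^2a_N^2,\qquad
\|a\|_*^2=\sup_K\Lambda_K\sum_{N\ge K}a_N^2.$$
The spaces $W_w$ and $W_*$ consist of the tempered distributions for which
$$\|u\|_{W_w}=\|(c_N(u))\|_w,\qquad\|u\|_{W_*}=\|(c_N(u))\|_*$$
are finite. They are complete, since $\|u_N\|_2\les Nc_N(u)$ and all the norms
involved are lower semicontinuous on $L^2$.

For real $K\ge1$, consider the weight $w_K(N)=(1+\log K)^{1/2}N/(N+K-1)$.
Since $\sum_{N<K}(N/K)^2\Lambda_N^{-1}\les\Lambda_K^{-1}$, we have
\begin{equation}\label{star}
\|a\|_*\approx\sup_K\|a\|_{w_K},\qquad[f]_1=\sup_K\|f\|_{H_{w_K}}.
\end{equation}

On the support of $\Pi_N$ we have
$\la\xi\ra\les N\les\la\xi\ra\la\sigma\ra$, and so
$w(N)\les w(\la\xi\ra)\la\sigma\ra^4$. Also
$\tau_-\les\la\sigma\ra^2\la\xi\ra^{-1}$. These bounds, \eqref{Xsb} and
Sobolev embedding in $t$ prove \eqref{lin}.

The bilinear estimates rest on the next proposition. We use the notation
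\begin{gather*}
\|F\|_{Y_N}=\|RF\|_{Z_{8N}}+\|Q_{\le1}F\|_2,\\
\ell_N=\log_2(2\Lambda_N),\qquad
\cJ_N=\{L\text{ dyadic}:N\Lambda_N^{-6}<L\le N\}.
\end{gather*}

\begin{prop}\label{main}
Let $F\in L^2\cap L^{4/3}$. Let $u$ and $v$ have frequencies $L$ and $N$, with
$L\le N$. Then
\begin{align}
\|F\|_{Y_N}&\les\|F\|_{4/3},\label{E1}\\
\|u^\rp v\|_{Y_N}&\les(LN)^{-1/2}\Lambda_N^3\|u\|_X\|v\|_X,\label{E2}\\
\|uv\|_{Y_N}&\les L^{-1}\ell_N^4\|u\|_{Z_L}\|v\|_{Z_N}
\qquad\text{if }L\in\cJ_N.\label{E3}
\end{align}
\end{prop}

Throughout, $\eta\le1/100$ is a sufficiently small absolute constant.

\section{The proof of the estimate \eqref{E1}}

We prove a linear lemma which is also needed in Section 5. Let $\cK_r$ be the
class of operators
$$\cT G(t)=\int k(t-s)S(t-s)G(s)\,ds,\qquad k(\pm\infty)=0,\quad
\int\la r^2t\ra^{10}|dk(t)|\les1.$$
Such a kernel satisfies $|k(t)|\les\la r^2t\ra^{-10}$. The class is stable
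under adjoints. It is also stable under composition with $Q_{\le\lambda}$ for
$\lambda\gtrsim r^2$, which convolves $k$ with a Schwartz function at scale
$1/\lambda$.

The kernel $k_0$ of $R$ decays rapidly, and $dk_0$ is a point mass plus a
Schwartz function. Thus $R\in\cK_1$. Moreover,
\begin{equation}\label{class}
Q_{r^2,b}R\in\cK_r\qquad\text{for all }r>0,\ b\ge r^2.
\end{equation}
For $r<1$ this operator is $Q_{\le b}R\in\cK_1\subset\cK_r$. For $r\ge1$ it is
the operator with kernel $k_0(r^2t)-k_0(bt)$ composed with $1-Q_{\le1}$, and
the last factor can be omitted when $r^2\ge2$.

An \emph{$r$-source} is a function of one of two kinds. The first kind is
$G\in L^2$ with $\|G\|_{4/3}\le1$. The second is a finite sum
$G=\sum_pP_pG_p$, with $G_p$ bounded and compactly supported, such that
$$\sum_{p,I}\|G_p(t,y-2pt)\|^2_{L^2_yL^1_t(I)}\le1.$$
By duality for mixed Lebesgue norms, every $u\in L^2$ satisfies
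\begin{equation}\label{dual}
\|u\|_4+\|u\|_{M_r}\approx\sup\{|\la u,G\ra|:G\text{ an $r$-source}\}.
\end{equation}

\begin{lem}\label{linear}
If $\cT\in\cK_r$ and $G$ is an $r$-source, then
$\|\cT G\|_4+\|\cT G\|_{M_r}\les1$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $G$ be of the first kind. The $L^4$ bound follows from
the dispersive estimate and the Hardy--Littlewood--Sobolev inequality. For
the $M_r$ bound we first show that, uniformly in $a\in\R$ and $I$,
\begin{equation}\label{CK}
\Big\|\int_{s<t-a}S(t-s)G(s)\,ds\Big\|_{r,I}\les\|G\|_{4/3}.
\end{equation}
We follow Christ and Kiselev \cite{CK}. Normalize $\|G\|_{4/3}=1$. Choose
nested partitions of the time axis into $2^n$ consecutive intervals
$J_{n,l}$, each carrying mass $2^{-n}$ of $|G|^{4/3}$. The function in
\eqref{CK} equals
$$\sum_{n\ge1}\sum_{l\text{ odd}}1_{J_{n,l+1}}(t-a)S(t)f_{n,l},\qquad
f_{n,l}=\int_{J_{n,l}}S(-s)G(s)\,ds.$$
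The dual Strichartz estimate gives $\|f_{n,l}\|_2\les2^{-3n/4}$. For fixed
$n$ the time supports are disjoint. By \eqref{c3}, the squared norm of the
$n$-th term is at most $\sum_l\|S(t)f_{n,l}\|_{r,I}^2\les2^{-n/2}$. This proves
\eqref{CK}. By \eqref{c3}, the same bound holds for the integral over all
$s$.

For $t\in I$ and $s\in I'$, the difference $t-s$ lies in an interval
$[a_0,a_1]$ of length $2r^{-2}$. On it,
$k(t-s)=k(a_0)+\int_{(a_0,a_1]}1_{a\le t-s}\,dk(a)$. Hence
$$\|\cT G\|_{r,I}\les\sum_{I'}\la r^2\dist(I,I')\ra^{-10}\|1_{I'}G\|_{4/3}.$$
Young's inequality and $\ell^{4/3}\subset\ell^2$ give the $M_r$ bound.

\textbf{Step 2.} Let $G$ be of the second kind. The $L^4$ bound is dual to
the $M_r$ bound of Step 1 for $\cT^*$. The operator $P_p\cT P_q$ vanishes
unless $|p-q|\les r$. Integration by parts in $\xi$ bounds its convolution
kernel by
$$Cr^2\la r^2t\ra^{-6}\la r(x+2pt)\ra^{-4}.$$
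As $s$ ranges over $I'$, the vector $2(q-p)s$ stays within $O(1/r)$ of a fixed
vector $z=z(p,q,I')$. Therefore $(\cT P_qG_q)^*_{p,I}(y)$ is at most a
constant times
$$\sum_{I'}\la r^2\dist(I,I')\ra^{-6}\int r^2\la r(y-y'+z)\ra^{-4}
\|G_q(s,y'-2qs)\|_{L^1_s(I')}\,dy'.$$
Young's inequality in $y$ and in $I$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{E1}]
Lemma \ref{linear} and \eqref{class} bound $Q_{r^2,b}RF$ in $M_r$ and
$Q_{\le\lambda}RF$ in $L^4$. Since $k_0$ is bounded, the dual Strichartz
estimate bounds $RF$ in $L^\infty_tL^2_x$. The dual of \eqref{c2} gives
$\|F^{(\lambda)}\|_2\les\lambda^{1/2}\|F\|_{4/3}$, which controls the remaining
terms.
\end{proof}

\section{The proof of the estimate \eqref{E2}}

The following lemma is a version of \cite[Lemma 4.3]{BD}, which goes back to
earlier work of Bejenaru. We include a proof.

\begin{lem}\label{dyadic}
Let $L\le N$ and $u_a=u_a^{(\lambda_a)}\in L^2$ for $a=1,2,3$. Suppose that
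$L/3\le|\xi|\le2L$ on the spectrum of $u_1$, and that $u_2$ has frequency $N$.
Then
$$\Big|\int u_1u_2\bar u_3\Big|\les
(LN)^{-1/2}\prod_a\lambda_a^{1/2}\|u_a\|_2.$$
\end{lem}

\begin{proof}
Let $\lambda\ge\lambda'\ge\lambda''$ be the $\lambda_a$ in decreasing order.
If $\lambda\ge\eta LN$, place the corresponding factor in $L^2$ and the other
two in $L^4$, and use \eqref{c2}.

Otherwise let $\theta=\lambda/(LN)$. By \eqref{near} and \eqref{res},
interacting frequencies satisfy $|\xi_2|\approx N$ and
$|\xi_1\cdot\xi_2|\les\theta LN$. If $\xi_1$ lies in a sector of aperture
$\theta$ with direction $e$, then $\xi_2$ lies within angle $O(\theta)$ of
$\pm e^\perp$. By Cauchy--Schwarz in $u_1,u_2$, it suffices to treat one
sector. Then $\xi_1\cdot e^\perp=O(\theta L)$ and $\xi_2\cdot e=O(\theta N)$.

Tile the plane by rectangles with side $\theta N$ along $e$ and $\theta L$
along $e^\perp$. The frequency $\xi_1$ is confined to $O(1)$ rows and $\xi_2$
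to $O(1)$ columns. Thus the rectangle of $\xi_3$ determines the pair of
rectangles of $\xi_1,\xi_2$ up to $O(1)$ choices, and conversely. By
Cauchy--Schwarz again, it suffices to treat one triple of rectangles.

Fix $(\tau_a,\xi_a)$, where $\lambda_a=\lambda$. By \eqref{res},
$\xi_1\cdot\xi_2$ is confined to an interval of length $O(\lambda')$. If $a=1$,
its derivative in $\xi_2$ along $e$ has size $L$. If $a=2$ or $a=3$, its
derivative in $\xi_1$ along $e^\perp$ is $\xi_2\cdot e^\perp$ or
$(\xi_2-\xi_1)\cdot e^\perp$, which has size $N$. In each case the free spatial
frequency lies in a set of area $O(\theta\lambda')$. Once it is fixed, the
free time frequency lies in a set of length $O(\lambda'')$. Cauchy--Schwarz
bounds the integral by $C(\theta\lambda'\lambda'')^{1/2}\prod\|u_a\|_2$, as
claimed.
\end{proof}

\begin{proof}[Proof of \eqref{E2}]
By \eqref{Xsb}, $\|F\|_{Y_N}\les\sum_\lambda\lambda^{-1/2}\|F^{(\lambda)}\|_2$.
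Each of $u^\rp$, $v$ and $u^\rp v$ has $O(\Lambda_N)$ dyadic modulations. Apply
Lemma \ref{dyadic} to each triple, using \eqref{near}.
\end{proof}

\section{The proof of the estimate \eqref{E3}}

The first subsection proves a trilinear bound for whole blocks of
modulations. The second reduces \eqref{E3} to it.

\subsection{Interaction of three blocks}
For a unit vector $e$ define
$$J_e(f,g)=\iiint|f(t,x)|^2|g(t,x+se^\perp)|^2\,ds\,dx\,dt.$$
If $|f|\le a(x+2pt)$ and $|g|\le b(x+2qt)$ for $t\in I$, a linear change of
variables gives
\begin{equation}\label{flat}
J_e(1_If,g)\le\frac{\|a\|_2^2\|b\|_2^2}{2|(p-q)\cdot e|}.
\end{equation}

\begin{lem}\label{bil}
Let $D\ge10\rho>0$, and let $f,g\in L^2$ have compact spectra in
$|\sigma|\les D\rho$. Suppose that $(\xi-\xi')\cdot e\ge D$ for all spatial
frequencies $\xi$ of $f$ and $\xi'$ of $g$. Then
$$J_e(f,g)\les D^{-1}\|f\|_{M_\rho}^2\sup_I\|g\|_{\rho,I}^2.$$
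\end{lem}

\begin{proof}
In this proof, subscripts $1,2$ denote components along $e,e^\perp$. The
quantity $J_e(f,g)$ is the squared $L^2(\R^4)$ norm of $\sum_{p,q}F_{p,q}$,
where
$$F_{p,q}(t,x_1,x_2,x_2')=P^\rho_pf(t,x_1,x_2)\,P^\rho_qg(t,x_1,x_2').$$
A point $(\tau,\zeta,\xi_2,\xi_2')$ of the Fourier support of $F_{p,q}$ arises
from frequencies $\xi=p+O(\rho)$ and $\xi'=q+O(\rho)$ with
$$\xi_1+\xi_1'=\zeta,\qquad
\tfrac12(\xi_1-\xi_1')^2=\tau-\tfrac12\zeta^2-\xi_2^2-(\xi_2')^2+O(D\rho).$$
Since $\xi_1-\xi_1'\ge D$, the point determines $p$ and $q$ up to $O(\rho)$.
The Fourier supports thus have bounded overlap, and
$J_e(f,g)\les\sum_{p,q}J_e(P^\rho_pf,P^\rho_qg)$. The non-zero terms have
$(p-q)\cdot e\ge D/2$. By \eqref{flat}, the sum is at most
$D^{-1}\sum_I\|f\|_{\rho,I}^2\|g\|_{\rho,I}^2$.
\end{proof}

\begin{lem}\label{block}
Let $L\le N$, and let $r_1,r_2,r_3\in(0,\eta L]$ satisfy
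\begin{equation}\label{ladder}
r_a<r_b\quad\Longrightarrow\quad Lr_a\le r_b^2.
\end{equation}
Let $u_a\in L^2$ have spectrum in $|\sigma|\le2Lr_a$. Suppose that
$L/3\le|\xi|\le2L$ on the spectrum of $u_1$, and $N/3\le|\xi|\le2N$ on that of
$u_2$. Then
$$\Big|\int u_1u_2\bar u_3\Big|\les L^{-1}\prod_a\|u_a\|_{M_{r_a}}.$$
\end{lem}

\begin{proof}
Let $r=\max r_a$, and decompose all three functions with the $P_p=P_p^r$. Put
$m_a(p)=\|P_pu_a\|_{M_{r_a}}$ if $r_a<r$. If $r_a=r$, put
$$m_a(p)=\|P_pu_a\|_{M_r}+\Big(\sum_I\|(u_a)^*_{p,I}\|_2^2\Big)^{1/2}.$$
By \eqref{Mbasic}, $\|m_a\|_{\ell^2}\les\|u_a\|_{M_{r_a}}$.

\textbf{Step 1.} \emph{Summation over squares.} By \eqref{res}, a triple
$(p_1,p_2,p_3)$ contributes only if
$$|p_1|\approx L,\quad|p_2|\approx N,\quad|p_1+p_2-p_3|\les r,\quad
|p_1\cdot p_2|\les Nr.$$
As $r\le\eta L$, the triangle $p_1p_2p_3$ has area $\approx LN$ and sides
$O(N)$. All its heights are therefore $\gtrsim L$, and at least $100r$.

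Let $p_1$ lie in a sector of aperture $r/L$ with direction $e$. Then $p_2$
lies within angle $O(r/L)$ of $\pm e^\perp$, and
$$p_1\cdot e^\perp=O(r),\qquad p_1\cdot e=p_3\cdot e+O(Nr/L).$$
For this sector, each $p_3$ occurs in $O(N/L)$ triples and each pair
$(p_1,p_2)$ in $O(1)$ triples. Cauchy--Schwarz, first within each sector and
then over the sectors, gives
$$\sum m_1(p_1)m_2(p_2)m_3(p_3)\les(N/L)^{1/2}\prod_a\|m_a\|_{\ell^2}.$$
It remains to fix a contributing triple, set $f_a=P_{p_a}u_a$, and prove
\begin{equation}\label{one}
\int|f_1f_2f_3|\les(LN)^{-1/2}\prod_am_a(p_a).
\end{equation}

\textbf{Step 2.} \emph{The Loomis--Whitney argument.} Name the indices $a,b,c$
so that $r=r_a\ge r_c\ge r_b$. Choose the unit vector $e\perp p_a-p_b$ for
which $h=(p_c-p_b)\cdot e>0$. Then $h$ is a height of the triangle, and
$|p_a-p_b|h\approx LN$. For $d\in\{a,b\}$ and $t\in I$, where $|I|=r^{-2}$, set
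$$f_d^*(t,x)=(u_d)^*_{p_d,I}(x+2p_dt),$$
so that $|f_d|\le f_d^*$.

The variable $y=(x+2p_at)\cdot e=(x+2p_bt)\cdot e$ is common to $f_a^*$ and
$f_b^*$. Fix $y$ and $I$, and use $t$ and $x\cdot e^\perp$ as the remaining
coordinates. In these coordinates the $L^2$ norm of $1_If_a^*f_b^*$ is at most
$$(2|p_a-p_b|)^{-1/2}\prod_{d\in\{a,b\}}
\|(u_d)^*_{p_d,I}(ye+se^\perp)\|_{L^2_s}.$$
Apply Cauchy--Schwarz in these coordinates, and then in $(y,I)$. This gives
$$\int|f_1f_2f_3|\les|p_a-p_b|^{-1/2}\,m_a(p_a)\,J_e(f_c,f_b^*)^{1/2}.$$
Hence \eqref{one} follows from
\begin{equation}\label{Jb}
J_e(f_c,f_b^*)\les h^{-1}m_c(p_c)^2m_b(p_b)^2.
\end{equation}

\textbf{Step 3.} \emph{Proof of \eqref{Jb}.} If $r_b=r$, the three scales
agree, and \eqref{Jb} follows by summing \eqref{flat} over $I$.

If $r_b<r$, then $|\sigma|\le2r^2$ on the spectrum of $u_b$, by
\eqref{ladder}. Thus \eqref{c1} gives
$$f_b^*(t,x)^2\les\int r^2\la r^2s\ra^{-2}|f_b(t+s,x-2p_bs)|^2\,ds.$$
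It is then enough to bound $J_e(f_c,g)$ for translates $g$ of $f_b$. Lemma
\ref{bil} applies with $\rho=r_c$ and $D=h/2$, since both modulations are at
most $2L\rho\les h\rho$. Finally,
$$\sup_I\|g\|_{\rho,I}\les\|g\|_{M_{r_b}}\les m_b(p_b).$$
The first inequality is trivial if $r_b=\rho$. If $r_b<\rho$, then
$|\sigma|\le2\rho^2$ on the spectrum of $g$, and it follows from \eqref{c3} and
\eqref{Mbasic}.
\end{proof}

\subsection{Proof of the bilinear estimate \eqref{E3}}
Normalize $\|u\|_{Z_L}=\|v\|_{Z_N}=1$, and write $F=uv$ and $\ell=\ell_N$. By
\eqref{X}, $\|F\|_2\les1$. The spectrum of $F$ lies in $|\sigma|\le24N^2$.

\smallskip
\noindent\textbf{Step 1.} Let $0<r\le\eta L$, and let $g\in L^2$ have spectrum
in $|\sigma|\le2Lr$. We claim that
\begin{equation}\label{s1}
|\la F,g\ra|\les L^{-1}\ell^2(\|g\|_{M_r}+\|g\|_4).
\end{equation}
Taking repeated square roots of $r/L$, we find $\delta\in(\eta^2,\eta]$ such
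that $r$ is one of the numbers $r_m=L\delta^{2^m}$, $m\ge0$. They satisfy
$Lr_{m+1}=r_m^2$, so any three of them obey \eqref{ladder}. With
$Q=Q_{\le Lr_0}$, write
$$F=((1-Q)u)\,v+(Qu)((1-Q)v)+(Qu)(Qv).$$
Since $Lr_0\approx L^2$, the first two terms are $O(L^{-1})$ in $L^{4/3}$, by
\eqref{X}. In the third, expand $Q=\sum_mQ_{r_m^2,Lr_m}$. Only the $O(\ell)$
terms with $Lr_m\ge1$ are non-zero. The $m$-th pieces of $u$ and $v$ have
$M_{r_m}$ norm at most $1$, by the definition of $Z_L$ and $Z_N$. Now
\eqref{near} and Lemma \ref{block} give \eqref{s1}.

\smallskip
\noindent\textbf{Step 2.} For every dyadic $\lambda$,
\begin{equation}\label{s2}
\|F^{(\lambda)}\|_2\les L^{-1}\ell^2\lambda^{1/2}.
\end{equation}
If $\lambda>\eta L^2$, this follows from $\|F\|_2\les1$. Otherwise apply
\eqref{s1} and \eqref{c2} with $g=F^{(\lambda)}$ and $r=\lambda/L$, noting that
$r^2\le\lambda$. The bound \eqref{s2} controls $\|Q_{\le1}F\|_2$ and the last
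term of $\|RF\|_X$.

\smallskip
\noindent\textbf{Step 3.} Let $\cT=Q_{r^2,b}R$ with $r^2\le b\le8Nr$. We claim
that
\begin{equation}\label{s3}
\|\cT F\|_{M_r}+\|\cT F\|_4\les L^{-1}\ell^3.
\end{equation}
The operator $\cT$ is self-adjoint. By \eqref{dual}, we must bound
$\la F,g\ra$ for $g=\cT G$, with $G$ an $r$-source. The spectrum of $g$ lies in
$\max(1,r^2)\le|\sigma|\le16Nr$. For $\lambda\gtrsim r^2$, \eqref{dual} and
\eqref{c2} give $\|G^{(\lambda)}\|_2\les\lambda^{1/2}$. Hence
$\|g^{(\lambda)}\|_2\les\lambda^{-1/2}$ for all $\lambda$.

If $r>\eta L$, it follows that $\|g\|_2\les L^{-1}$, which suffices. Let
$r\le\eta L$. Then $Q_{\le Lr}\cT\in\cK_r$, so Lemma \ref{linear} and
\eqref{s1} handle $Q_{\le Lr}g$. The remainder has spectrum in
$Lr\le|\sigma|\le16Nr$. Since $L\in\cJ_N$, this range contains $O(\ell)$ dyadic
modulations, and \eqref{s2} handles each of them. This proves \eqref{s3}.

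\smallskip
\noindent\textbf{Step 4.} It remains to bound $Q_{\le\lambda}RF$ in $L^4$ and
$RF$ in $L^\infty_tL^2_x$. We may assume $\lambda\le32N^2$, since
$Q_{\le\lambda}F=F$ from that value on. Put $b_0=\lambda$ and
$b_{m+1}=(b_m/8N)^2$. Then $b_m\le64N^22^{-2^m}$, so the sum
$Q_{\le\lambda}=\sum_mQ_{b_{m+1},b_m}$ has $O(\ell)$ non-zero terms. Each is
covered by \eqref{s3} with $r=b_m/8N$. Using \eqref{Mbasic}, we get
$$\|Q_{\le\lambda}RF\|_4+\|Q_{\le\lambda}RF\|_{L^\infty_tL^2_x}\les
L^{-1}\ell^4.$$
This completes the proof of \eqref{E3}.\qed

\section{The proof of the estimates \eqref{be1}, \eqref{be2} and of
Theorem \ref{lwp}}

Let $a_N=c_N(u)$ and $b_N=c_N(v)$. Let $F_N=Uv_N$, where $U$ is $u_{\le N}$ or
$u_{<N}$. The spectrum of $F_N$ lies in $\varrho\le4N$. Define
\begin{gather*}
\alpha_N=\sum_{L\le N}\frac LNa_L,\qquad
\gamma_N=\|a\|_{\ell^2}+\ell_N^4\sum_{L\in\cJ_N}a_L,\\
d_K(F)=c_K(RF)+K^{-1}\|Q_{\le1}\Pi_KF\|_2.
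\end{gather*}
We need two lemmas. The first estimates a single $F_N$, and the second sums
the result.

\begin{lem}\label{single}
We have
\begin{align}
d_K(F_N)+N^{-1}\|RF_N\|_{L^\infty_tL^2_x}&\les\gamma_Nb_N
&&\text{if }N/64<K\le8N,\label{hi}\\
d_K(F_N)&\les\alpha_Nb_N&&\text{if }K\le N/64,\label{lo}\\
|\widehat{RF_N}(t,\xi)|&\les\alpha_Nb_N&&\text{if }|\xi|\le N/128.\label{trace}
\end{align}
\end{lem}

\begin{proof}
The operators $Q_{\le\lambda}$ are uniformly bounded on $L^\infty_tL^2_x$. So
\eqref{X} and Bernstein's inequality give
\begin{equation}\label{sizes}
\|u_L^\re\|_2+L^{-1}\|u_L^\rp\|_2
+L^{-2}\big(\|u_L\|_\infty+\|u_L^\rp\|_\infty\big)\les a_L,
\end{equation}
and likewise for $v$. On the support of $\Pi_K$ we also have the symbol bound
\begin{equation}\label{symbol}
|\tau_-R|\les K^{-2}\tau_-\les1.
\end{equation}

\textbf{Step 1.} \emph{Proof of \eqref{hi}.} By \eqref{symbol}, it suffices to
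show
\begin{equation}\label{hi2}
\|F_N\|_{Y_N}\les N\gamma_Nb_N,\qquad\|\tau_-F_N\|_2\les N^2\gamma_Nb_N.
\end{equation}
For the first bound, the terms $u_L$ with $L\in\cJ_N$ are covered by
\eqref{E3}. Split the other terms as $u_L^\rp+u_L^\re$. By \eqref{E2}, the
parts $u_L^\rp$ contribute at most
$$CNb_N\sum_{L\le N\Lambda_N^{-6}}(L/N)^{1/2}\Lambda_N^3a_L\les
Nb_N\|a\|_{\ell^2}.$$
The sum of the parts $u_L^\re$ is $O(\|a\|_{\ell^2})$ in $L^2$, by almost
orthogonality. Since $\|v_N\|_4\les Nb_N$, it is covered by \eqref{E1}.

For the second bound, let $f^\pm$ be the parts of $f$ with $\pm\tau>0$. For
$s>0$, the part of $fg^+$ with $\tau<-s$ depends only on the part of $f$ with
$\tau<-s$. Since $\tau_-^2=\int_0^\infty2s\,1_{\tau<-s}\,ds$, we obtain
$$\|\tau_-(fg^+)\|_2\le\|g^+\|_\infty\|\tau_-f\|_2.$$
Use this for $U^-v_N^+$ and $v_N^-U^+$. For $U^-v_N^-$, use the subadditivity
of $\tau_-$ and Young's inequality. The product $U^+v_N^+$ contributes
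nothing. With $n(f)=\|f\|_\infty+\|\widetilde{f^-}\|_1$, the result is
$$\|\tau_-F_N\|_2\les n(v_N)\|\tau_-U\|_2+n(U)\|\tau_-v_N\|_2.$$
By \eqref{near}, $u_L^-=(u_L^\re)^-$. So \eqref{sizes} and Cauchy--Schwarz give
$n(u_L)\les L^2a_L$, and likewise $n(v_N)\les N^2b_N$. As
$\|\tau_-U\|_2\les\|a\|_{\ell^2}$, this proves \eqref{hi2}.

\textbf{Step 2.} \emph{Proof of \eqref{lo}.} Only the terms $u_L$ with
$L\ge N/4$ contribute to $\tilde F_N$ on $\{\varrho\le N/32\}$. For these, write
$$u_Lv_N=u_L^\re v_N^\re+u_L^\rp v_N+u_L^\re v_N^\rp.$$
In each of the last two products, one factor has $\tau\ge N^2/176$, by
\eqref{near}. The other factor may therefore be restricted to
$\tau\le-N^2/300$. Its $L^2$ norm is then $O(N^{-2}b_N)$ or $O(N^{-2}a_L)$,
respectively.

Let $G'$ be the sum of the first products and $G''$ the sum of the restricted
ones. Then $\tilde F_N=\tilde G'+\tilde G''$ on $\{\varrho\le N/32\}$. By
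\eqref{sizes},
\begin{equation}\label{G}
\|G'\|_1+\|\tau_-\tilde G'\|_\infty+\|G''\|_1+\|G''\|_2\les\alpha_Nb_N.
\end{equation}
For $K\le N/64$, Bernstein's inequality gives
$\|\Pi_KF_N\|_{4/3}\les K\alpha_Nb_N$, and we apply \eqref{E1}. The remaining
term $\|\tau_-R\Pi_KF_N\|_2$ is bounded by \eqref{symbol} and \eqref{G}, since
the support of $\Pi_K$ has measure $O(K^4)$.

\textbf{Step 3.} \emph{Proof of \eqref{trace}.} Fix $|\xi|\le N/128$ and split
$F_N$ with the multiplier $\chi(2^{12}\tau/N^2)$. On its support
$\varrho\le N/32$, so $F_N$ may be replaced there by $G'+G''$. Since $k_0$ is
bounded, this part contributes $O(\|G'+G''\|_1)$.

On the other part $4|\xi|^2\le2^{-12}N^2\le|\tau|\le8N^2$, so
$|\sigma|\approx N^2$. For this $\xi$, the operator $R$ together with smooth
cutoffs to that range is a convolution in $t$ with a kernel of $L^1$ norm
$O(N^{-2})$. Finally,
$$|\hat F_N(t,\xi)|\les\|U(t)\|_2\|v_N(t)\|_2\les N^2\alpha_Nb_N.$$
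This proves \eqref{trace}.
\end{proof}

\begin{lem}\label{seq}
Let
$$\Sigma_w(a,b)=\|(\gamma_Nb_N)_N\|_w
+\Big\|\Big(\sum_{N\ge K}\alpha_Nb_N\Big)_K\Big\|_w.$$
Then $\Sigma_w(a,b)\les\|a\|_*\|b\|_w$. For $w=1$ we also have
$\Sigma_1(a,b)\les\|a\|_{\ell^2}\|b\|_*$.
\end{lem}

\begin{proof}
If $L\in\cJ_N$, then $\Lambda_L\approx\Lambda_N$. Each $\cJ_N$ has $O(\ell_N)$
elements, and each $L$ lies in $O(\ell_L)$ of these sets. Since
$\ell_N^{10}\les\Lambda_N$, we get $\gamma_N\les\|a\|_*$ and
$$\sum_N\gamma_N^2b_N^2\les\|b\|_*^2\Big(\|a\|_{\ell^2}^2
+\sum_N\frac{\ell_N^9}{\Lambda_N}\sum_{L\in\cJ_N}a_L^2\Big)
\les\|b\|_*^2\|a\|_{\ell^2}^2.$$
This handles the first term of $\Sigma_w$ in both claims.

For the second term we use the Hardy inequality
\begin{equation}\label{hardy}
\Big\|\Big(\sum_{N\ge K}x_Ny_N\Big)_K\Big\|_{\ell^2}\les\|x\|_*\|y\|_{\ell^2}.
\end{equation}
To prove it, let $E_n=\{N:2^n\le\Lambda_N<2^{n+1}\}$, a set of $2^n$ elements.
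By Cauchy--Schwarz, the $\ell^2(E_n)$ norm of the sequence on the left is at
most $\|x\|_*\sum_{m\ge n}2^{(n-m)/2}\|y\|_{\ell^2(E_m)}$. Young's inequality
gives \eqref{hardy}.

The shift $(a_N)\mapsto(a_{N/2^i})$ has norm at most $(1+i)^{1/2}$ for
$\|\cdot\|_*$. Hence $\|\alpha\|_*\les\|a\|_*$, and clearly
$\|\alpha\|_{\ell^2}\les\|a\|_{\ell^2}$. Since $w$ is non-decreasing, the two
claims follow from \eqref{hardy} with $(x,y)=(\alpha,wb)$ and with
$(x,y)=(b,\alpha)$.
\end{proof}

\begin{proof}[Proof of \eqref{be1} and \eqref{be2}]
Apply \eqref{lin} to the last two terms of $\cD F$. The function
$S(-t)Q_{\le1}F(t)$ has time frequencies in $[-2,2]$, and $\la\xi\ra\approx K$
on the support of $Q_{\le1}\Pi_K$. Therefore
$$\|\cD F\|_{W_w}+\|\cD F\|_{L^\infty_tH_w}\les
\|(d_K(F))_K\|_w+\|RF\|_{L^\infty_tH_w}.$$
Let $F$ be a finite sum of the $F_N$. By \eqref{hi} and \eqref{lo}, the first
term on the right is $O(\Sigma_w(a,b))$. The same holds for the second. Indeed,
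use \eqref{trace} on $|\xi|\le N/128$, and use \eqref{hi} on the annuli
$N/128<|\xi|\le4N$, which have bounded overlap.

Now apply Lemma \ref{seq} to both halves of \eqref{Bdef}. This gives
\eqref{be1} and \eqref{be2} for the partial sums. The part of $\Sigma_w$ coming
from $N>N_0$ tends to zero as $N_0\to\infty$. So the series converges in $W_w$
and in $L^\infty_tH_w$, and its sum is continuous in $t$ with values in $H_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
Scaling is an isomorphism of each $H_w$, so we may take $T=1$. Take the
supremum over the weights $w_K$ in \eqref{lin} and \eqref{be1}. By
\eqref{star},
$$\|\chi(t)S(t)f\|_{W_*}\les[f]_1,\qquad
\|B(u,v)\|_{W_*}\les\|u\|_{W_*}\|v\|_{W_*}.$$
For small $\eps_0$, the Picard iterates of
\begin{equation}\label{fix}
u=\chi(t)S(t)f+B(u,u)
\end{equation}
thus converge in $W_*$ to a solution $u=u[f]$ with $\|u\|_{W_*}\les\eps_0$. By
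\eqref{fix}, $u\in C^0_tH^{-1}$. If $u'=u[f']$, then
\begin{equation}\label{diff}
u-u'=\chi(t)S(t)(f-f')+B(u+u',u-u').
\end{equation}
This gives $\|u-u'\|_{W_*}\les[f-f']_1$ and, by \eqref{be2},
$$\|u-u'\|_W+\|u-u'\|_{L^\infty_tH^{-1}}\les\|f-f'\|_{H^{-1}}.$$

If $f\in H_w$, then \eqref{be1} bounds the iterates by $C\|f\|_{H_w}$ in $W_w$.
The same bound holds for $u$, and \eqref{fix} gives $u\in C^0_tH_w$. If also
$f'\in H_w$, then \eqref{diff} and \eqref{be1} give
$$\|u-u'\|_{L^\infty_tH_w}\les\|f-f'\|_{H_w}
+(\|f\|_{H_w}+\|f'\|_{H_w})[f-f']_1.$$
When $\kappa(w)>0$, \eqref{tail} shows that $[\,\cdot\,]_1\le C_w\|\cdot\|_{H_w}$.
This proves (ii).

If $f\in H^3$, take $w(N)=N^4$. Then $u\in C^0_tH^3$ and $\sum u_N$ converges in
$L^4$, so $B(u,u)=\cD(u^2)$. Thus $u$ is the classical solution on $[0,1]$.
Truncating $\hat f$ to large discs shows that $\cB_1\cap H^3$ is dense in
$\cB_1$ for the $H^{-1}$ distance. This gives the uniqueness in (i).
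\end{proof}

\section{The proof of Theorem \ref{blow} and of the corollaries}

Let $\hat g\in C_0^\infty$ be even and non-negative. The Taylor coefficients
in $z$ of the solution with datum $zg$ are
$$U_1(t)=S(t)g,\qquad
U_n(t)=-i\sum_{k=1}^{n-1}\int_0^tS(t-t')\big(U_kU_{n-k}\big)(t')\,dt'.$$
Each $\hat U_n$ has compact support in $\xi$ and is entire in $t$. Integrate
along the segment $[0,t]$ and use induction. For $\operatorname{Im}t\ge0$ and
$q\in\{1,\infty\}$, this gives
\begin{equation}\label{crude}
\|\hat U_n(t)\|_q\le|t|^{n-1}\|\hat g\|_1^{n-1}\|\hat g\|_q.
\end{equation}
For $s\ge0$, the functions $V_n(s,\xi)=\hat U_n(is,\xi)$ are non-negative.
Their sum $V$, with values in $[0,\infty]$, satisfies $V(0)=\hat g$ and
\begin{equation}\label{heat}
V(s)=e^{-(s-s_1)|\xi|^2}V(s_1)+\int_{s_1}^se^{-(s-s')|\xi|^2}(V*V)(s')\,ds',
\qquad 0\le s_1\le s.
\end{equation}

\begin{lem}\label{fujita}
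Let $m,\rho>0$, and suppose that $V(s_1,\xi)\ge m$ for $|\xi|\le\rho$. Then
$\|V(s)\|_1=\infty$ for all $s\ge s_1+\rho^{-2}(e^{12/m}-1)$.
\end{lem}

\begin{proof}
Let $\nu=s-s_1+\rho^{-2}$. Suppose that $V(s,\xi)\ge y(\nu)\ge0$ whenever
$s\ge s_1$ and $|\xi|^2\le1/\nu$. For such $\xi$, the disc of radius
$\frac12\nu^{-1/2}$ about $\xi/2$ shows that
$(V*V)(s,\xi)\ge\pi y(\nu)^2/(4\nu)$. The exponentials in \eqref{heat} are at
least $e^{-1}$. So the lower bound also holds with $y$ replaced by
$$\frac m3+\frac14\int_{\rho^{-2}}^\nu y(\nu')^2\,\frac{d\nu'}{\nu'}.$$
Start from $y=0$ and iterate. The iterates increase to
$\frac m3\sum_{n\ge0}\big(\frac m{12}\log(\rho^2\nu)\big)^n$, which is infinite
when $\rho^2\nu\ge e^{12/m}$.
\end{proof}

\begin{lem}\label{transfer}
If $\|V(s)\|_1=\infty$ and $s\log(2+\|\hat g\|_1)\le1/10$, then $T^*(zg)\le1$
for some complex $z$ with $|z|<2$.
\end{lem}

\begin{proof}
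Suppose not. The equation is invariant under $u(t)\mapsto\overline{u(-t)}$,
and $g$ is real. So for every $|z|<2$ the classical solution with datum $zg$
exists on $[-1,1]$. It depends holomorphically on $z$ as an element of
$C^0([-1,1];H^3)$, since near any given $z$ it is obtained by composing
finitely many analytic local solution maps.

Consider the entire functions $h_n(t)=U_n(t,x)|_{x=0}$. Cauchy's estimate on
$|z|=3/2$ gives $|h_n|\le C_g(2/3)^n$ on $[-1,1]$. By \eqref{crude},
$|h_n|\le\|\hat g\|_1^n$ on the upper unit half-circle. In the half-disc, this
arc has harmonic measure $\omega=\frac4\pi\arctan s\le2s$ at the point $is$.
The two-constants theorem yields
$$\|V_n(s)\|_1=h_n(is)\le
C_g^{1-\omega}\big((2/3)^{1-\omega}\|\hat g\|_1^\omega\big)^n.$$
Here $\omega\le\frac12$ and $\|\hat g\|_1^\omega\le e^{1/5}<(3/2)^{1/2}$. The
right side is therefore summable in $n$, a contradiction.
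\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Let $\beta_j=2^{-j}\|\hat f\|_{L^2(A_j)}$. Use \eqref{star}, and split the tail
sum at the indices $2^i(1+k)-1$. This gives
$$[f]_1^2\approx\sup_k\,(1+k)\sum_{j\ge k}\beta_j^2
\le2\sup_k\,(1+k)\sum_{j=k}^{2k}\beta_j^2.$$
Let $\theta>0$ be a small absolute constant. If $C_0$ is large in terms of
$\theta$, we can choose $k$ and decrease the $\beta_j$ so that
$$\sum_{j=k}^{2k}\beta_j^2=\theta^{-2}(1+k)^{-1}.$$

Fix a non-negative $\varphi\in C_0^\infty(1,2)$ that is positive on
$[\frac54,\frac74]$. Normalize it so that
$\varphi_j(\xi)=\varphi(2^{-j}\la\xi\ra)$ has $\|\varphi_j\|_2\le2^{j-1}$ for
all $j\ge0$. Then $\varphi_j*\varphi_j\gtrsim4^j$ on $|\xi|\le2^j/8$. Put
$$\hat g=\sum_{j=k}^{2k}\beta_j\varphi_j,\qquad s_1=\theta4^{-k}.$$
In the formula for $V_2(s_1)$, keep only the interaction of each $\varphi_j$
with itself during $0\le s'\le\theta4^{-j}$. For $|\xi|\le2^k/8$ we obtain
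$$V(s_1,\xi)\gtrsim\theta\sum_{j=k}^{2k}\beta_j^2=\theta^{-1}(1+k)^{-1}.$$
By Lemma \ref{fujita}, $\|V(s)\|_1=\infty$ for some
$$s\le\theta4^{-k}+64\cdot4^{-k}\big(e^{C\theta(1+k)}-1\big)\les\theta2^{-k}.$$
Since $\|\hat g\|_1\les\theta^{-1}16^k$, Lemma \ref{transfer} applies for small
$\theta$, uniformly in $k$. The function $zg$ that it provides has the
required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tri}]
If $\kappa(w)>0$, then \eqref{tail} gives $[f]_T\le C_w\|f\|_{H_w}$ for $T\le1$.
It also gives $[f]_T\to0$ as $T\to0$, for each $f\in H_w$. The convergence is
uniform on balls if $\kappa(w)=\infty$. The well-posedness claims now follow
from Theorem \ref{lwp}.

Apply Theorem \ref{blow} to a function with Fourier support in one annulus.
For each $j\ge1$ we get a Schwartz function $g_j$ with
\begin{equation}\label{gj}
\operatorname{supp}\hat g_j\subset\overline{A_j},\qquad
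\|g_j\|_{H^{-1}}\les j^{-1/2},\qquad T^*(g_j)\le1.
\end{equation}
For $\mu\ge1$ we have $T^*(g_j^\mu)\le\mu^{-2}$ and
$$\liminf_{j\to\infty}\|g_j^\mu\|_{H_w}\les
\liminf_{j\to\infty}j^{-1/2}w(2^j\mu)\les\kappa(w).$$
This proves the statements about lifespans in (b) and (c).

For the norm inflation in (c) we argue as in \cite{IO}. Let
$S_j=\sum_{k\le j}w(2^k)^2$. Suppose that $S_j\le C^2w(2^j)^4$ for all $j$. Then
$S_j^{1/2}-S_{j-1}^{1/2}\ge1/(2C)$, so $w(2^j)^2\ge j/(2C^2)$ and
$\kappa(w)>0$. Hence $S_j^{1/2}/w(2^j)^2$ is unbounded when $\kappa(w)=0$.

Take $\hat g=\varphi_2$. On $|\xi|\le\frac12$ we have $\hat U_1=0$ and
$\hat U_2(t)=-it\,\varphi_2*\varphi_2+O(t^2)$. Fix a small $t_0>0$. By
\eqref{crude}, for small $\eps$ the solution with datum $\eps g$ satisfies
$|\hat u(t_0,\xi)|\gtrsim\eps^2$ on this disc. Rescale with $\mu=2^j$ and take
$\eps=\delta/w(2^j)$, with $\delta$ small. The datum then has $H_w$ norm
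$O(\delta)$. At time $4^{-j}t_0$ the solution has norm
$\gtrsim\delta^2S_j^{1/2}/w(2^j)^2$, which is unbounded in $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{life}]
Let $T\ge e$. In the definition of $[f]_T$, the values $K>T$ contribute
$O(\|f\|_2)$. The values $K\le T$ contribute at most
$C(\log T)^{1/2}\|(T^{-1/2}+|\xi|)^{-1}\hat f\|_2$. Hence
$$[f]_T\les(\log T)(\|f\|_1+\|f\|_2),\qquad
[f]_T\les(\log T)^{1/2}(\|f\|_{\dot H^{-1}}+\|f\|_2).$$
Theorem \ref{lwp} gives both lower bounds.

Rescale $g_j$ from \eqref{gj} with $\mu=2^{-j}$. The result has norm
$O(j^{-1/2})$ in $\dot H^{-1}\cap L^2$ and lifespan at most $4^j$. This is the
second upper bound.

For the first, let $N=e^{12/\eps}$ and $\hat g=\eps\chi(|\xi|/N)$. Lemma
\ref{fujita} with $s_1=0$ gives $\|V(1/N)\|_1=\infty$. For small $\eps$, Lemma
\ref{transfer} provides $|z|<2$ with $T^*(zg)\le1$. The datum $zg^{1/N}$ has
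norm $O(\eps)$ in $L^1\cap L^2$ and lifespan at most $e^{24/\eps}$.
\end{proof}

\end{document}
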